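\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title[Extending colorings into small boxes]{Extending colorings of the $\Z^d$ lattice into boxes of iterated-logarithmic side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Brice\~no, Chandgotia, Magazinov and Spinka proved a list-coloring property of the box $[n]^d$ for $n\ge d+2$ and asked for the smallest $n$ for which it holds. The property implies that, with $q\ge d+2$ colors, every proper coloring of the boundary of the box extends to the box. We show that the smallest $n$ has order $\log^* d$. (1) The property holds for $n\ge 2\log^* d+C$. (2) For $n\le \log^* d-3$, some proper $(d+2)$-coloring of the boundary does not extend. (3) For every $d+2\le q\le 2d$, the smallest side length that guarantees an extension obeys the same bounds, up to additive constants, with $\log^* d-\log^*(q-d)$ in place of $\log^* d$. We also show that the lists may be truncated at size $O(d/\log d)$.
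\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A coloring of the vertices of a graph is \emph{proper} if no edge joins two vertices of the same color. It is a \emph{$q$-coloring} if it is proper and takes values in $[q]:=\{1,\dots,q\}$. We give $\Z^d$ its nearest-neighbor edges and regard its subsets as induced subgraphs. If $L$ is a function on the vertices of a graph $G$, then $G$ is \emph{$L$-list-colorable} if, whenever each vertex $v$ receives a list $S_v$ of at least $L(v)$ colors, some proper coloring takes a value in $S_v$ at every $v$.

Alon, Brice\~no, Chandgotia, Magazinov and Spinka~\cite{ABCMS} showed that the $q$-colorings of $\Z^d$ acquire strong mixing properties exactly when $q$ reaches $d+2$. Their main tool is a list-coloring theorem for boxes. For $n\ge 2$ and $v\in[n]^d$, put
\[ L_n^d(v):=2+|\{k\in[d]~:~1<v_k<n\}| . \]
They proved that $[n]^d$ is $L_n^d$-list-colorable for $n\ge d+2$ \cite[Theorem~1.2]{ABCMS}, observed that $[2]^3$ is not, and asked for the smallest admissible $n$ \cite[Question~5.6]{ABCMS}. We know of no later improvement, nor of a proof that $n$ must grow with $d$.

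Our first result determines the order of growth. Write $\exp^{(m)}$ for the $m$-fold iterate of the exponential function, and $\log^* x$ for the least $m\ge0$ such that $x\le\exp^{(m)}(1)$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge1$, the graph $[n]^d$ is $L_n^d$-list-colorable if $n\ge 2\log^* d+C$, and is not if $2\le n\le\log^* d-3$.
\end{thm}

The second result treats all numbers of colors at once. Let $X^d_q$ be the set of $q$-colorings of $\Z^d$, and let $\partial[n]^d$ be the set of vertices outside $[n]^d$ that have a neighbor in $[n]^d$. As in~\cite{ABCMS}, $X_q^d$ is called \emph{$n$-fillable} if every $q$-coloring of a subset $U$ of $\partial[n]^d$ extends to a $q$-coloring of $U\cup[n]^d$. For $q=d+r$, the relevant list sizes are
\[ L_{n,r}^d(v):=d+r-|\{u\in\partial[n]^d~:~u\text{ is adjacent to }v\}| , \]
so that $L_{n,r}^d=L_n^d+r-2$ when $n\ge2$. Define
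\[ \lambda(d,r):=\min\{m\ge 0~:~d\le\exp^{(m)}(r)\}. \]
For $d\ge r\ge2$, this equals $\log^* d-\log^* r$ or exceeds it by one.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that the following holds for all $d\ge1$ and $r\ge2$, where $q:=d+r$ and $\lambda:=\lambda(d,r)$.
\begin{enumerate}
\item If $n\ge2\lambda+C$, then $[n]^d$ is $L_{n,r}^d$-list-colorable and $X_q^d$ is $n$-fillable. When $r\ge C$, it suffices that $n\ge 2\lambda+3$.
\item If $1\le n\le\lambda-2$, then some $q$-coloring of the whole of $\partial[n]^d$ has no extension to $[n]^d$.
\end{enumerate}
\end{thm}

The two bounds differ by a factor of two, and we have not been able to close this gap. Among the consequences, the distance in the finite extension property of $X_q^d$ drops from $O(d)$ to $O(\log^* d)$, and $X_q^d$ is $3$-fillable once $q\ge d+C\log d$ (see Section~\ref{sec:mixing}).

The same method applies to \cite[Question~5.7]{ABCMS}, which asks how far the lists can be truncated. Let $\ch(\Z^d)$ be the least $k$ such that every box $[n]^d$ is list-colorable with lists of constant size $k$.

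\begin{thm}\label{thm:truncated}
There is an absolute constant $C$ such that $[n]^d$ is $\min\{L_n^d,k\}$-list-colorable whenever $n\ge2\log^* d+C$ and $k\ge C\ch(\Z^d)$.
\end{thm}

For large $n$, the condition $k\ge\ch(\Z^d)$ is necessary, so this is optimal up to the constant. Johansson's theorem~\cite{Joh} gives $\ch(\Z^d)=O(d/\log d)$.

The proof in~\cite{ABCMS} uses the orientation method of Alon and Tarsi~\cite{AT}, which cannot reach any $n<d$ (see Section~\ref{sec:upper}). We use orientations only in boxes of bounded dimension, and color the rest at random. The estimate for the number of surviving colors and its combination with the local lemma are standard for triangle-free and bipartite graphs~\cite{Joh,Mol,ACK}. Our Lemma~\ref{lem:block} is in the spirit of list-coloring with requests~\cite{DNP}. The lower bound iterates a randomized form of the classical non-choosability of $K_{k,k^k}$~\cite{ERT}; compare the random lists in~\cite{Alon}. Tower-type growth has appeared before for local list sizes, in a bipartite example of Davies, de Joannis de Verclos, Kang and Pirot~\cite[Proposition~11]{DJKP}. For coloring small triangle-free graphs with fewer colors than their degeneracy, see also~\cite{BFSSZ}.

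\medskip
Section~\ref{sec:upper} contains the positive results on list-colorings, including Theorem~\ref{thm:truncated}. Section~\ref{sec:lower} constructs lists that admit no coloring. Section~\ref{sec:mixing} turns these lists into boundary conditions, completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}, and draws the consequences for mixing. Section~\ref{sec:discussion} lists what remains open.

\medskip
Throughout, logarithms are natural, and $F^{(m)}$ is the $m$-fold iterate of a function $F$. A vertex of $\Z^d$ is \emph{even} or \emph{odd} according to the parity of the sum of its coordinates. Given a partial coloring, a color of $S_v$ is \emph{available} at $v$ if it does not appear on any neighbor of $v$. References to~\cite{ABCMS} follow the numbering of its arXiv version.

\section{List-colorability}
\label{sec:upper}

We will color the box from its boundary towards its center. In this order, a vertex has two available colors unless some of its coordinates lie in the middle of $[n]$, where two fronts meet. Such a vertex can gain colors from a group of its neighbors that are colored independently at random. The local lemma secures the gain provided that the size of the group is at least logarithmic in the number of vertices that rely on each of its members. We will see that among about $\log^* d$ groups, one always qualifies.

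We need two standard results. The first is a special case of \cite[Theorem~1.1]{AT}, and the second is the general local lemma \cite[Lemma~5.1.1]{AS}.

\begin{thm}\label{thm:AT}
Suppose that a finite bipartite graph is oriented so that each vertex $v$ has out-degree less than $L(v)$. Then it is $L$-list-colorable.
\end{thm}

\begin{thm}\label{thm:LLL}
Let $(B_i)$ be a finite family of events, each determined by a given subset of a family of independent random variables. Write $i\sim j$ if $i\neq j$ and the subsets for $B_i$ and $B_j$ intersect. If there are $x_i\in[0,1)$ with $\Prob(B_i)\le x_i\prod_{j\sim i}(1-x_j)$ for all $i$, then with positive probability no $B_i$ occurs.
\end{thm}

The next lemma takes care of boxes whose side is large compared with their dimension.

\begin{lemma}\label{lem:block}
Let $w\ge2$ and $s\ge0$, and give the vertices of $[w]^s$ finite lists with $|S_v|\ge L_w^s(v)$.
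\begin{enumerate}
\item If $w\ge s$, there is a proper coloring from these lists.
\item If $w\ge 2s$, there is a random proper coloring $f$ from these lists such that $\Prob(f(v)=c)\le\frac34$ for every vertex $v$ and color $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\in\Z/w\Z$. For $k\in[s]$, call $v$ a \emph{$k$-source} if $v_1+\dots+v_s\equiv\theta+k \pmod w$. Every line of the box in direction $k$ contains exactly one $k$-source, and we orient the edges of the line away from it. Direction $k$ contributes $1$ to the out-degree of $v$ if $1<v_k<w$, and a further $1$ if $v$ is a $k$-source. As $s\le w$, a vertex is a $k$-source for at most one $k$. So sources have out-degree $L_w^s(v)-1$, and all other vertices have out-degree $L_w^s(v)-2$. Theorem~\ref{thm:AT} gives (1), even after one color is deleted from the list of every vertex that is not a source.

By the minimax theorem, (2) follows if for every probability measure $\omega$ on the pairs $(v,c)$ with $c\in S_v$, there is a proper coloring $f$ from the lists with $\sum_v\omega(v,f(v))\le\frac34$. Put $\omega(v):=\sum_c\omega(v,c)$. For uniformly random $\theta$, a given vertex is a source with probability $s/w\le\frac12$. Hence we may choose $\theta$ so that the sources have total weight at most $\frac12$. At every other vertex $v$, delete a color $c$ maximizing $\omega(v,c)$, and let $f$ be a proper coloring from the remaining lists. At these vertices $\omega(v,f(v))\le\frac12\omega(v)$, so the sum is at most $\frac12+\frac14$.
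\end{proof}

Part (1) shows that $n\ge\max\{d,2\}$ suffices in Theorem~\ref{thm:main} in every dimension. This is the limit of Theorem~\ref{thm:AT}: the box has $d(n-1)n^{d-1}$ edges, and for $n<d$ this exceeds $\sum_v(L_n^d(v)-1)=n^d+d(n-2)n^{d-1}$. The gain beyond this limit comes from the following estimate, in which $\gamma:=1/20000$.

\begin{lemma}\label{lem:survive}
Let $S$ be a set of $\ell\ge1$ colors. Let $\xi_1,\dots,\xi_k$, where $1\le k\le2\ell$, be independent random colors with $\Prob(\xi_i=c)\le\frac34$ for all $i$ and $c$. Then
\[ \Prob\big(|S\setminus\{\xi_1,\dots,\xi_k\}|<\ell/100\big)\le e^{-\gamma\ell}. \]
\end{lemma}

\begin{proof}
Put $Y:=|S\setminus\{\xi_1,\dots,\xi_k\}|$ and $p_{i,c}:=\Prob(\xi_i=c)$. Since $1-p\ge e^{-2p}$ for $0\le p\le\frac34$, convexity gives
\[ \mathbb{E}Y\ge\sum_{c\in S}\exp\Big(-2\sum_ip_{i,c}\Big)\ge\ell e^{-2k/\ell}\ge\ell e^{-4}>\frac{\ell}{100}+\frac{\ell}{125}. \]
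Changing one $\xi_i$ changes $Y$ by at most $1$. The bounded differences inequality~\cite{McD} therefore gives $\Prob(Y\le\mathbb{E}Y-a)\le e^{-2a^2/k}$ for $a>0$, and we take $a=\ell/125$.
\end{proof}

Put $A:=8/\gamma$ and $E(x):=e^{x/A}$. Fix an integer $K\ge\log(2A)$ so large that
\begin{gather}
x/100-2A\log x\ge2\quad\text{and}\quad E(x)\ge2A(x+1)\qquad\text{for all }x\ge K,\label{eq:K1}\\
(2K+1)^{A\log(K+1)}\le E(K+1),\label{eq:K2}\\
\sum_{\ell>A\log K}e^{-\gamma\ell/4}\le\gamma/8 .\label{eq:K3}
\end{gather}

\begin{prop}\label{prop:upper}
Let $n=2m+2+w$. The graph $[n]^d$ is $L_{n,r}^d$-list-colorable in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $r=2$, $m\ge1$, $w\in\{2K,2K+1\}$ and $d\le E^{(m)}(K)$.
\item $r\ge K+2$, $m\ge0$, $w\in\{1,2\}$ and $d\le E^{(m+1)}(r-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{depth} of $p\in[n]$ is $\min\{p-1,n-p\}$. The \emph{core} is the set of $p$ of depth at least $m+1$. It is an interval of $w$ points and contains $z:=\lceil n/2\rceil$. For $v\in[n]^d$ and $0\le j\le m+1$, let $t_j(v)$ be the number of coordinates of $v$ of depth at least $j$. Thus
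\[ d=t_0(v)\ge t_1(v)\ge\dots\ge t_{m+1}(v). \]
Fix lists with $|S_v|=r+t_1(v)$.

\smallskip
\emph{Step 1: the order of the vertices.}
Put $h(v):=-\sum_k|v_k-z|$. A neighbor $u$ of $v$ is a \emph{lower} neighbor if $h(u)<h(v)$, and an \emph{upper} neighbor otherwise. A vertex has at most one upper neighbor in each direction. We divide the lower neighbors of $v$ into groups. For $1\le j\le m$, let $N_j(v)$ consist of those obtained by changing a coordinate of depth $j$, which then has depth $j-1$. Let $N_{m+1}(v)$ consist of those obtained by changing a coordinate that lies in the core. Then
\begin{equation}\label{eq:groups}
|N_j(v)|=t_j(v)-t_{j+1}(v)\quad(1\le j\le m),\qquad |N_{m+1}(v)|\le2t_{m+1}(v).
\end{equation}

In case (a), call $v$ a \emph{block vertex} if $t_m(v)\le K$. In case (b), there are no block vertices. All remaining vertices are \emph{ordinary}. Assign to $v$ the vector
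\[ (t_1(v),\dots,t_m(v),y(v)),\qquad y(v):=\begin{cases}t_{m+1}(v)&\text{if $v$ is a block vertex,}\\ h(v)&\text{if $v$ is ordinary.}\end{cases} \]
A \emph{class} is the set of vertices with a given vector, and the classes are ordered lexicographically. The connected components of a class are its \emph{cells}. The following facts are immediate from the definitions.
\begin{enumerate}[label=(\roman*)]
\item An ordinary vertex is a cell by itself. Its lower neighbors lie in earlier classes and its upper neighbors in later ones.
\item The cell of a block vertex $v$ is obtained by letting the $s=t_{m+1}(v)\le K$ coordinates that lie in the core range over the core, so it is a copy of $[w]^s$. The neighbors of $v$ in earlier classes are the members of $N_1(v),\dots,N_m(v)$, together with one neighbor for each coordinate that is an endpoint of the core.
\item Let $j\le m$, or let $j=m+1$ and $v$ be ordinary. Then the members of $N_j(v)$ lie in distinct cells of a single class. For fixed $v$, these classes occur in increasing order of $j$.
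\end{enumerate}

We color the classes in order. By (ii) and \eqref{eq:groups}, when the turn of a cell of block vertices comes, the sets of available colors on it have sizes at least $L_w^s$. By (i) and \eqref{eq:groups}, an ordinary vertex $v$ has at least $r-t_{m+1}(v)$ available colors when its turn comes. Call $v$ \emph{needy} if it is ordinary and $t_{m+1}(v)\ge r-1$. Ordinary vertices that are not needy thus have at least two available colors, and we will arrange the same for needy vertices.

\smallskip
\emph{Step 2: a group for each needy vertex.}
Let $v$ be needy, and write $t_j=t_j(v)$. In both cases $t_m>K$. We claim that
\begin{equation}\label{eq:usable}
t_{j-1}\le E(t_j)
\end{equation}
for some $1\le j\le m+1$. Otherwise, we would have $d>E^{(m)}(t_m)>E^{(m)}(K)$ in case (a), and $d>E^{(m+1)}(t_{m+1})\ge E^{(m+1)}(r-1)$ in case (b), contrary to the assumptions.

Let $j(v)$ be the largest $j$ satisfying \eqref{eq:usable}, and put $\ell(v):=t_{j(v)}$. As $t_{j(v)-1}\ge t_m>K$, we have $\ell(v)>A\log K$. By maximality,
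\begin{equation}\label{eq:next}
j(v)\le m\quad\Longrightarrow\quad \ell(v)>K\ \text{ and }\ t_{j(v)+1}<A\log\ell(v).
\end{equation}
In particular, $N_{j(v)}(v)$ is non-empty. We impose the following requirement on the coloring.
\begin{enumerate}
\item[$(*)$] Immediately after the class containing $N_{j(v)}(v)$ is colored, at least $\ell(v)/100$ colors are available at $v$.
\end{enumerate}
This guarantees two available colors when the turn of $v$ comes. Indeed, if $j(v)=m+1$, then $v$ loses no further colors, and $\ell(v)/100\ge2$. If $j(v)\le m$, then by \eqref{eq:groups} it loses at most $2t_{j(v)+1}$ further colors, and we conclude by \eqref{eq:next} and \eqref{eq:K1}.

\smallskip
\emph{Step 3: coloring one class.}
Let $W$ be a class, and suppose that the earlier classes have been properly colored without violating $(*)$. Color the cells of $W$ independently from the available colors, using Lemma~\ref{lem:block}(2) on cells of block vertices and a uniform choice at ordinary vertices. This extends the proper coloring to $W$, and no vertex of $W$ receives any given color with probability greater than $\frac34$.

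For each needy $v$ with $N_{j(v)}(v)\subset W$, let $B_v$ be the event that $(*)$ fails for $v$. We call $\ell(v)$ the \emph{order} of $B_v$. By (iii) and \eqref{eq:groups}, the vertex $v$ has lost at most $t_1(v)-t_{j(v)}(v)$ colors so far, so at least $\ell(v)$ colors are still available. The event $B_v$ is determined by the cells that meet $N_{j(v)}(v)$. There are at most $2\ell(v)$ of these, each containing one member of the group. Lemma~\ref{lem:survive} gives
\[ \Prob(B_v)\le e^{-\gamma\ell(v)} . \]

We claim that
\begin{equation}\label{eq:count}
\text{each cell of $W$ is involved in at most $E(\ell)^2$ events of order $\ell$.}
\end{equation}
Fix $u\in W$, and suppose that $u\in N_j(v)$, where $j=j(v)$ and $\ell(v)=\ell$. Then $v$ is the upper neighbor of $u$ in a direction $k$ for which $u_k$ has depth at least $j-1$. Moreover, $t_{j-1}(u)=t_{j-1}(v)\le E(\ell)$. So if $i$ is the least index with $t_i(u)\le E(\ell)$, then $u_k$ has depth at least $i$. As $i$ depends only on $u$ and $\ell$, there are at most $E(\ell)$ possibilities for $k$, and hence for $v$. This proves \eqref{eq:count} when $W$ consists of ordinary vertices.

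If $u$ is a block vertex, then $t_m(u)\le K<t_m(v)$, which forces $j(v)=m$ and $\ell=K+1$. By \eqref{eq:next}, we have $t_{m+1}(u)=t_{m+1}(v)<A\log(K+1)$. So by \eqref{eq:K2} the cell of $u$ has at most $E(\ell)$ vertices, and \eqref{eq:count} follows in this case too.

Give each event of order $\ell$ the weight $e^{-\gamma\ell/2}$, which is less than $\frac12$. Since $E(\ell)^2=e^{\gamma\ell/4}$, it follows from \eqref{eq:count} and \eqref{eq:K3} that the events involving any one cell have total weight at most $\gamma/8$. The events that share a cell with a given event of order $\ell$ therefore have total weight at most $\gamma\ell/4$. The product of $1-x$ over their weights $x$ is at least $e^{-\gamma\ell/2}$, so the hypothesis of Theorem~\ref{thm:LLL} holds. Thus $W$ can be colored so that no $B_v$ occurs, and the proposition follows by induction over the classes.
\end{proof}

\begin{cor}\label{cor:upper}
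Let $r\ge2$ and $\lambda=\lambda(d,r)$. The graph $[n]^d$ is $L_{n,r}^d$-list-colorable if $n\ge2\lambda+2K+4$. When $r\ge K+2$, it suffices that $n\ge2\lambda+3$.
\end{cor}

\begin{proof}
For $y\ge\log(2A)$ we have $E(2Ay)=e^{2y}\ge2Ae^y$, so $E^{(j)}(2Ay)\ge2A\exp^{(j)}(y)$ for all $j\ge0$. Together with \eqref{eq:K1}, this gives
\[ E^{(j+1)}(x)\ge\exp^{(j)}(x+1)\qquad(x\ge K,\ j\ge0). \]
If $r\ge K+2$, then case (b) of Proposition~\ref{prop:upper} applies for all $m\ge\lambda$, which covers all $n\ge2\lambda+3$. If $r\le K+1$, then $d\le\exp^{(\lambda)}(K+1)$, so case (a) applies for all $m\ge\lambda+1$. This covers all $n\ge2\lambda+2K+4$, since $L_{n,r}^d\ge L_{n,2}^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
By a theorem of Alon~\cite{Alon}, a graph of minimum degree $\delta$ has list chromatic number at least $(\frac12-o(1))\log_2\delta$. Applied to $[2]^d$, this shows that $\ch(\Z^d)$ is at least a constant multiple of $1+\log d$. So for large $C$ we have
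\[ k>A\log K,\qquad E(k)\ge\max\{d,(2K+1)^K\},\qquad k\ge100\ch(\Z^d). \]
Since $\lambda(d,2)\le\log^* d$, we may also assume that $n$ is covered by case (a) of Proposition~\ref{prop:upper}.

The vertices with $t_1\le k-2$ have lists of full size and form an initial segment of the order of the classes. Color them as in the proof of that proposition, imposing $(*)$ for the needy vertices among them. In addition, impose $(*)$ for every $v$ with $t_1(v)=k-1$ and $N_1(v)\neq\emptyset$, where now $j(v):=1$ and $\ell(v):=k$. Such a vertex has $k$ available colors until the class of $N_1(v)$ is colored, so the bound on $\Prob(B_v)$ is unchanged. The bound \eqref{eq:count} holds for $\ell=k$, because a cell has at most $(2K+1)^K$ vertices, each with at most $d$ upper neighbors. Hence Step 3 goes through.

The colored neighbors of a vertex $v$ with $t_1(v)=k-1$ are now the members of $N_1(v)$, and vertices with $t_1\ge k$ have no colored neighbors. So every uncolored vertex has at least $k/100\ge\ch(\Z^d)$ available colors, and the coloring can be completed.
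\end{proof}

\section{Obstructions to list-colorability}
\label{sec:lower}

Fix $r\ge2$. An \emph{$n$-obstruction} consists of a dimension $D\ge2$, a set $P\subset[n]^D$, and lists $(S_v)_{v\in P}$ with $|S_v|=L_{n,r}^D(v)$, such that $P$ has no proper coloring from these lists. Its \emph{size} is $\max\{D,|P|,r\}$.

We enlarge an obstruction by adding one layer, at the value $n+1$. Many copies of the old obstruction are attached to the new layer, and each copy guesses the colors of its neighbors there. If there are enough copies, then one of them guesses correctly, however the new layer is colored.

\begin{lemma}\label{lem:step}
If there is an $n$-obstruction of size $s$, then there is an $(n+1)$-obstruction of size at most $\exp(s^6)$.
\end{lemma}

\begin{proof}
Let $D$, $P$ and $(S_v)$ be the given obstruction, and put $D':=(2s)^{s^2+4}$. For a $D$-element set $J\subset[D']$ and $v\in P$, let $v^J\in[n+1]^{D'}$ be the vertex whose coordinates in $J$ are $v_1,\dots,v_D$, in this order, and whose other coordinates equal $n+1$. The sets $P_J:=\{v^J:v\in P\}$ are disjoint copies of $P$.

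Let $Q_J$ be the set of vertices obtained from a vertex of $P_J$ by changing one coordinate from $n$ to $n+1$, and put $Q:=\bigcup_JQ_J$. A vertex of $Q$ has exactly $D-1$ coordinates different from $n+1$, so $Q$ is disjoint from every $P_J$. The values of these coordinates arise by deleting one coordinate from a vertex of $P$. Hence
\[ |Q_J|\le s^2\qquad\text{and}\qquad|Q|\le s^2\binom{D'}{D-1}. \]
Write $L':=L_{n+1,r}^{D'}$. Counting neighbors outside the box gives
\begin{align*}
L'(u)&=r+D-1-|\{k:u_k=1\}|\in[r,2s] &&(u\in Q),\\
L'(v^J)&=r+D-|\{k:v_k=1\}|=L_{n,r}^D(v)+|\{k:v_k=n\}| &&(v\in P).
\end{align*}

Give the vertices $u\in Q$ pairwise disjoint lists $S'_u$ of size $L'(u)$, made of colors that appear in no $S_v$. For every $J$ and every $u\in Q_J$, choose $g_J(u)\in S'_u$ uniformly, all choices being independent. Define
\[ S'_{v^J}:=S_v\cup\{g_J(u)~:~u\in Q_J\text{ is adjacent to }v^J\}. \]
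The vertex $v^J$ has exactly $|\{k:v_k=n\}|$ neighbors in $Q_J$, so this list has size $L'(v^J)$. A coloring of $Q$ that agrees with $g_J$ on $Q_J$ leaves only the colors of $S_v$ available at $v^J$, and so does not extend to $P_J$.

It remains to choose the $g_J$ so that every $f\in\prod_{u\in Q}S'_u$ agrees with some $g_J$ on $Q_J$. For a fixed $f$, these agreements are independent events, each of probability at least $(2s)^{-s^2}$. There are at most $(2s)^{|Q|}\le e^{s|Q|}$ choices of $f$. So the probability that some $f$ agrees with no $g_J$ is at most
\[ \exp\left(s^3\binom{D'}{D-1}-(2s)^{-s^2}\binom{D'}{D}\right). \]
This is less than $1$, because the ratio of the second binomial coefficient to the first is $(D'-D+1)/D\ge D'/(2s)=(2s)^{s^2+3}$.

We obtain an $(n+1)$-obstruction on $Q\cup\bigcup_JP_J$. Its size is at most
\[ 2s^2(D')^s\le(2s)^{s^3+4s+2}\le\exp(s^6), \]
where we used $2s\le e^s$ and $s^3+4s+2\le s^5$ for $s\ge2$.
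\end{proof}

\begin{prop}\label{prop:obstruction}
For every $n\ge1$, there is an $n$-obstruction whose size $s$ satisfies $7s^6\le\exp^{(n+1)}(r)$.
\end{prop}

\begin{proof}
For $n=1$, take $D=r$ and the single vertex of $[1]^r$, whose list has size $L_{1,r}^r=0$. The size of this obstruction is $r$, and $7r^6\le\exp(e^r)$ for $r\ge2$. If $s'\le\exp(s^6)$, then $7(s')^6\le\exp(7s^6)$, so Lemma~\ref{lem:step} supplies the inductive step.
\end{proof}

\section{Mixing properties}
\label{sec:mixing}

Let $q=d+r$. A $q$-coloring of part of $\partial[n]^d$ leaves at least $L_{n,r}^d(v)$ colors of $[q]$ available at each $v\in[n]^d$. Hence, as in \cite[Proposition~4.1]{ABCMS},
\begin{equation}\label{eq:fill}
[n]^d\text{ is $L_{n,r}^d$-list-colorable}\quad\Longrightarrow\quad X_q^d\text{ is $n$-fillable}.
\end{equation}
The next proposition is a partial converse. With enough extra dimensions, any obstruction is produced by a proper coloring of the boundary.

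\begin{prop}\label{prop:realize}
Let $n\ge2$, and suppose that there is an $n$-obstruction of size $s$. If $d\ge s+4s^2$ and $q=d+r$, then some $q$-coloring of $\partial[n]^d$ has no extension to $[n]^d$.
\end{prop}

\begin{proof}
Let $D$, $P$ and $(S_v)$ be the obstruction. Its lists contain $N\le|P|(r+D)\le2s^2$ colors in total, so $d\ge D+2N$. Rename these colors so that they form the set $\Pi:=\{D+1,\dots,D+N\}$. Identify $P$ with $P\times\{1\}^{d-D}\subset[n]^d$. For $v\in P$, the set $I(v):=\{k:1<v_k<n\}$ is then contained in $[D]$, and $|S_v|=r+|I(v)|$.

Let $\pi$ be the permutation of $[d]$ that shifts $[D]$ cyclically by $1$ and shifts $\{D+1,\dots,d\}$ cyclically by $N$. It has no fixed point, and $\Pi\cap\pi^{-1}(\Pi)=\emptyset$. Let $\pi_v$ be the identity for even $v$, and $\pi$ for odd $v$.

Each vertex of $\partial[n]^d$ is adjacent to a unique $v\in[n]^d$, in some direction $k$. Denote it by $(v,k)$, and start by giving it the color $\pi_v(k)$. For $v\in P$, the boundary neighbors of $v$ now have distinct colors, and the colors of $[q]$ that they miss form the set
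\[ M_v:=\pi_v(I(v))\cup\{d+1,\dots,q\}. \]
This set has $|S_v|$ elements and is disjoint from $\{D+1,\dots,d\}$. In particular, every color of $S_v$ appears on a boundary neighbor of $v$. Recolor these $|S_v|$ neighbors bijectively with the colors of $M_v$. After this has been done for all $v\in P$, the colors of $[q]$ available at $v\in P$ are exactly those of $S_v$. So there is no extension to $P$.

It remains to check that the coloring of the boundary is proper. Two adjacent boundary vertices have the form $(v,k)$ and $(v',k)$, with $v$ even and $v'$ odd. Their original colors $k$ and $\pi(k)$ are different. The first is recolored only if $k\in\Pi$, and the second only if $\pi(k)\in\Pi$, so at most one of them is recolored. If one is, then $k>D$. In that case the new color lies outside $\{D+1,\dots,d\}$, while the color of the other vertex lies inside this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
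Part (1) follows from Corollary~\ref{cor:upper} and \eqref{eq:fill}. For part (2), note that $n\le\lambda-2$ implies $d>\exp^{(n+1)}(r)$. If $n=1$, then the boundary is an independent set of $2d\ge q$ vertices, and we place all $q$ colors on it. If $n\ge2$, then Proposition~\ref{prop:obstruction} gives an $n$-obstruction of size $s$ with $d>7s^6\ge s+4s^2$, and Proposition~\ref{prop:realize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $1\le2\le e$, we have $\log^* d-1\le\lambda(d,2)\le\log^* d$. Apply Theorem~\ref{thm:general} with $r=2$, using \eqref{eq:fill} for the negative statement.
\end{proof}

Following~\cite{ABCMS}, we say that $X_q^d$ has the \emph{finite extension property with distance $n$} if every coloring of a set $U\subset\Z^d$ that extends to a $q$-coloring of $U+\{-n,\dots,n\}^d$ also extends to a $q$-coloring of $\Z^d$. By \cite[Proposition~4.3]{ABCMS}, if $X_q^d$ is $(2n+1)$-fillable, then it has this property with distance $2n$.

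\begin{cor}\label{cor:mixing}
There is an absolute constant $C$ such that the following holds for all $d\ge2$.
\begin{enumerate}
\item If $q\ge d+2$, then $X_q^d$ has the finite extension property with distance at most $2\lambda(d,q-d)+C\le2\log^* d+C$.
\item If $q\ge d+C\log d$, then $X_q^d$ is $3$-fillable.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:general}(1) with an odd side length. For (2), apply \eqref{eq:fill} and case (b) of Proposition~\ref{prop:upper} with $m=0$ and $w=1$.
\end{proof}

Part (2) may be compared with the remark in \cite[Section~5]{ABCMS} that $X_q^d$ is $2$-fillable for $q\ge d+Cd/\log d$. By Theorem~\ref{thm:general}(2), no fixed side length works in all dimensions if $q-d$ stays bounded.

\section{Discussion}
\label{sec:discussion}

\subsection{The leading constant}
Let $n(d)$ be the smallest $n\ge2$ for which $[n]^d$ is $L_n^d$-list-colorable. Theorem~\ref{thm:main} and Lemma~\ref{lem:block}(1) give, for $d\ge2$,
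\[ \log^* d-2\le n(d)\le\min\{d,\,2\log^* d+C\}. \]
We made no attempt to optimize $C$, and the value given by the proof is very large. The factor of two has a visible source. Proposition~\ref{prop:upper} spends a pair of opposite layers of the box on each logarithm, whereas Lemma~\ref{lem:step} gains a single layer from each exponential. We suspect that the lower bound is the truth, but have no proof.

\begin{question}
Is $n(d)=\log^* d+O(1)$?
\end{question}

\subsection{The distance in the finite extension property}
Our obstructions consist of vertices adjacent to the boundary of the box. They therefore do not show that Corollary~\ref{cor:mixing}(1) is sharp.

\begin{question}
Does $X_{d+2}^d$ have the finite extension property with a distance that is independent of $d$?
\end{question}

\subsection{Truncated lists}
Theorem~\ref{thm:truncated} shows that the answers to Questions~5.7 and~5.8 of~\cite{ABCMS} agree up to a constant factor. Their common order lies between $\log d$ and $d/\log d$, by~\cite{Alon} and~\cite{Joh}.

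\begin{question}
What is the order of growth of $\ch(\Z^d)$?
\end{question}

\end{document}
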